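\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\cf}{\mathfrak c}
\newcommand{\tcf}{\tilde{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\dX}{\partial X}
\newcommand{\diag}{\operatorname{diag}}

\title{On the number of solutions needed to reconstruct the coefficients of a scalar second-order elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

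\begin{document}
\maketitle

\begin{abstract}
We study how many solutions of a scalar second-order elliptic equation with complex-valued coefficients must be known in a bounded domain of $\Rm^n$ to recover the coefficients up to gauge. Bal and Uhlmann showed that some finite number gives Lipschitz stability, and that the number of unknowns $I_n=\frac12n(n+3)$ is enough in three special situations. We show that $I_n+1$ solutions are always enough, and that $I_n$ are enough for an open and dense set of coefficients containing all real-valued and all analytic ones. Fewer than $I_n$ are never enough. For all coefficients, $I_n$ solutions give uniqueness and Lipschitz stability in $L^p$, $p<2$. The results apply to scalar models of elastography and to Jacobian constraints in hybrid imaging.
\end{abstract}

\section{Introduction}

Let $X\subset\Rm^n$, $n\geq2$, be a smooth bounded domain, and let $u$ solve
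\begin{equation}\label{eq:ell}
Lu:=\nabla\cdot a\nabla u+b\cdot\nabla u+cu=0\quad\mbox{in }X,\qquad u=f\quad\mbox{on }\dX.
\end{equation}
The coefficients may be complex-valued. Fix $0<\beta<\alpha<1$. We call $(a,b,c)$ \emph{admissible} when $a$ is symmetric and Lipschitz, $\Re a$ is positive definite on $\bar X$, the coefficients $b,c,\nabla\cdot a$ belong to $C^{0,\alpha}(\bar X)$, and \eqref{eq:ell} is uniquely solvable. These are the hypotheses of \cite[Section 4.4]{BU}. We use Schauder theory for complex-valued coefficients \cite[Chapter 6]{M} throughout.

Suppose that $I$ solutions of \eqref{eq:ell} are known in $X$, as happens in several coupled-physics imaging methods. They can determine $L$ at best up to a scalar factor, which leaves $I_n=\frac12n(n+3)$ unknown functions. Our aim is to find how large $I$ must be for a unique and Lipschitz stable reconstruction.

Bal and Uhlmann \cite{BU} proved that a finite $I$, depending on the coefficients, suffices for an open set of boundary conditions. They reached $I=I_n$ near three families: $(a_0,0,0)$ with $a_0$ constant, $(\gamma Id,0,c)$ with $\gamma$ real and scalar, and $(\gamma,0,c)$ with $\gamma$ a real tensor and $n=2$. The last two require additional smoothness and use complex geometrical optics solutions.

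The best general bound we know of is due to Alberti and Capdeboscq \cite{AC}. They combine the Runge approximation with the Whitney projection argument of Greene and Wu \cite{GW}; see also \cite{CLR}. For real coefficients, they show that a locally achievable rank constraint with $k$ components of class $C^{0,\alpha}$ holds everywhere for an open and dense set of $\lfloor(k+n)/\alpha\rfloor$ solutions. Here this gives $\lfloor(I_n+n)/\alpha\rfloor$ solutions, hence at best $I_n+n$. Piecewise regular coefficients are treated in \cite{CD}, and random boundary conditions in \cite{A}.

We reduce the number to $I_n+1$ for all admissible coefficients, and to the optimal value $I_n$ for an open and dense set of them. In dimension three, the bound $12$ becomes $10$ and $9$, respectively. Our solutions are not generic. They are built slab by slab, and the resulting set of boundary conditions is open but is not claimed to be dense. As in \cite{BU}, it depends on the coefficients; see \cite{ABD} for obstructions to universal choices.

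Section \ref{sec:main} states the results. Section \ref{sec:local} shows that stability is equivalent to a rank condition, and section \ref{sec:global} constructs solutions that satisfy it. Section \ref{sec:appli} gives two applications.

\section{Main results}\label{sec:main}

\paragraph{Gauge transform.}
Write $N=I_n$, and let
\[
Ju=(\partial^\kappa u)_{|\kappa|\leq2,\ \kappa\neq(2,0,\ldots,0)}\in\Cm^N
\]
be the column of all derivatives of order at most two other than $\partial_1^2u$. Since $a_{11}\neq0$, there is a unique row vector $\cf(x)\in\Cm^N$ such that
\begin{equation}\label{eq:normal}
a_{11}^{-1}Lu=\partial_1^2u+\cf\,Ju.
\end{equation}
Two triples have the same $\cf$ exactly when they are related by a gauge transformation $(a,b,c)\mapsto(\sigma a,\sigma b-a\nabla\sigma,\sigma c)$ with $\sigma$ non-vanishing. We therefore identify the gauge class with $\cf$. Multiplication by $a_{11}$ turns an estimate on $\cf$ into an estimate on $(a,b+\nabla\cdot a,c)$ for representatives with the same $a_{11}$, which is the form used in \cite{BU}.

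\paragraph{Measurement operator.}
Let $\Xf$ be the set of admissible triples, with the topology of the $C^{0,\beta}(\bar X)$ norm of $(a,b,c,\nabla\cdot a)$. For $\ff=(f_1,\ldots,f_I)\in C^{2,\alpha}(\dX;\Cm)^I$, let
\[
\Mf_\ff(\cf)=\bu=(u_1,\ldots,u_I)
\]
be the row of the corresponding solutions of \eqref{eq:ell}. We call $\ff$ \emph{stable} for $(a,b,c)$ when there is a constant $C$ such that
\begin{equation}\label{eq:stab}
\|\cf-\tcf\|_{L^\infty(X)}\leq C\big(1+\|\tcf\|_{L^\infty(X)}\big)\,\|\Mf_\ff(\cf)-\Mf_\ff(\tcf)\|_{W^{2,\infty}(X)}
\end{equation}
for every $(\tilde a,\tilde b,\tilde c)\in\Xf$. In particular, $\Mf_\ff(\cf)$ then determines $\cf$ among all admissible classes.

\paragraph{Main results.}
We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $I_n=\frac12n(n+3)$.
\begin{itemize}
\item[(i)] For $I=I_n+1$, every triple in $\Xf$ has a non-empty open set of stable $\ff$. If the triple is real-valued, this set contains real-valued $\ff$.
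\item[(ii)] For $I=I_n$, the triples that have a non-empty open set of stable $\ff$ form an open and dense subset of $\Xf$. This subset contains every real-valued triple, and every complex-valued triple that is real-analytic in a neighborhood of $\bar X$.
\item[(iii)] For $I=I_n$, every triple in $\Xf$ has a dense set of $\ff$ for which $\Mf_\ff(\cf)$ determines $\cf$ and \eqref{eq:stab} holds with $\|\cf-\tcf\|_{L^p(X)}$ on the left, for each $1\leq p<2$.
\item[(iv)] For $I<I_n$, no $\ff$ is stable for any triple in $\Xf$. If the triple is $C^\infty$ on some ball in $X$, then there is no $\ff$ for which $\Mf_\ff(\cf)$ determines $\cf$.
\end{itemize}
\end{theorem}

The least number of solutions giving \eqref{eq:stab} is thus always $I_n$ or $I_n+1$, and it is $I_n$ outside a closed nowhere dense set. We have not been able to decide whether that set is empty.

The boundary conditions in (ii) are complex-valued even for real coefficients, as in the last two families of \cite{BU}, and the competitors $\tcf$ are arbitrary complex classes. If only real coefficients and real data are allowed, then (i) is the relevant statement, and we do not know whether $I_n$ real solutions always give \eqref{eq:stab}.

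\paragraph{Reconstruction of the gauge.}
When $b=0$, only a constant remains undetermined.

\begin{corollary}\label{cor:gauge}
Let $(a,0,c)\in\Xf$. There are $I_n$ boundary conditions whose solutions determine $(a,c)$, up to a common constant factor, among all admissible triples with $b=0$.
\end{corollary}

\begin{proof}
By (iii), the class $\cf$ is determined. A gauge function $\sigma=\tilde a_{11}/a_{11}$ relating two triples with $b=0$ is Lipschitz and satisfies $a\nabla\sigma=0$. Since $a$ is invertible, $\sigma$ is constant.
\end{proof}

\section{Local reconstruction}\label{sec:local}

\subsection{Reconstruction of equivalence classes}

Let $J\bu$ be the $N\times I$ matrix with columns $Ju_i$. The independence hypotheses of \cite[Lemma 3.1]{BU} may be replaced by the single condition
\begin{equation}\label{eq:rank}
\operatorname{rank}J\bu(x)=N\qquad\mbox{for all }x\in\bar X,
\end{equation}
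which does not require a non-vanishing solution.

\begin{lemma}\label{lem:suff}
If $\bu=\Mf_\ff(\cf)$ satisfies \eqref{eq:rank}, then $\ff$ is stable.
\end{lemma}

\begin{proof}
The matrix $W=(J\bu)^*\big(J\bu(J\bu)^*\big)^{-1}$ is a continuous right inverse of $J\bu$ on $\bar X$. Thus \eqref{eq:normal} gives the reconstruction formula $\cf=-(\partial_1^2\bu)W$. For $\tilde\bu=\Mf_\ff(\tcf)$, subtracting the two equations gives
\begin{equation}\label{eq:diff}
(\tcf-\cf)J\bu=\partial_1^2(\bu-\tilde\bu)+\tcf\,J(\bu-\tilde\bu).
\end{equation}
Multiplication by $W$ yields \eqref{eq:stab}.
\end{proof}

\subsection{Variations of the coefficients}\label{sec:var}

The map $u\mapsto(Lu,u_{|\dX})$ is an isomorphism from $C^{2,\beta}(\bar X)$ onto $C^{0,\beta}(\bar X)\times C^{2,\beta}(\dX)$, and depends continuously on $(a,b,c,\nabla\cdot a)\in C^{0,\beta}(\bar X)$. Hence unique solvability persists under small perturbations, and \eqref{eq:rank} is an open condition on $\Xf\times C^{2,\beta}(\dX)^I$.

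\begin{remark}
In particular, smooth $\ff$ satisfy \eqref{eq:rank} as soon as some $\ff$ does. If moreover $\cf,\tcf\in C^{1,\alpha}(\bar X)$, then $W\in C^1(\bar X)$, and \eqref{eq:diff} gives \eqref{eq:stab} with $L^\infty$ and $W^{2,\infty}$ replaced by $W^{1,\infty}$ and $W^{3,\infty}$. This is the case $m=1$ of \cite[Theorem 2.1]{BU}, which also controls $b$ in $L^\infty$.
\end{remark}

\begin{lemma}\label{lem:nec}
If $\ff$ is stable, then \eqref{eq:rank} holds.
\end{lemma}

\begin{proof}
Suppose that $\ell J\bu(x_0)=0$ for some $x_0\in\bar X$ and some row $\ell\neq0$. Take $\chi\in C_c^\infty(\Rm^n)$ with $\chi(0)=1$, and set
\[
\chi_r(x)=\chi((x-x_0)/r),\qquad \tilde L=L+\eps\chi_r\ell J.
\]
For fixed $r$ and small $\eps$, the operator $\tilde L$ is admissible, and its Dirichlet inverse has norm at most twice that of $L$. The function $\ell J\bu$ is of class $C^{0,\alpha}$ and vanishes at $x_0$. Thus $\tilde L(\bu-\tilde\bu)=\eps\chi_r\ell J\bu$ is $O(\eps r^{\alpha-\beta})$ in $C^{0,\beta}$, and $\bu-\tilde\bu$ is $O(\eps r^{\alpha-\beta})$ in $C^2$. But $(\tcf-\cf)(x_0)=\eps\ell/a_{11}(x_0)$. This contradicts \eqref{eq:stab} as $r\to0$.
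\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Condition \eqref{eq:rank} is impossible when $I<N$, so no $\ff$ is stable. If the coefficients are smooth on a ball, then $J\bu$ is smooth and of constant rank less than $N$ on a smaller ball. There is then a smooth row $\ell(x)\not\equiv0$, compactly supported in that ball, with $\ell J\bu=0$. For small $\eps\neq0$, the operator $L+\eps\ell J$ is admissible, belongs to a different class, and has the same solutions $\bu$.
\end{proof}

\section{Global reconstruction}\label{sec:global}

We now construct solutions satisfying \eqref{eq:rank}.

We first extend the coefficients to $\Rm^n$ with the same regularity. Only $a$ needs a comment. In a boundary chart where $X=\{x_n>0\}$, with $a$ transformed as a contravariant tensor, we set
\[
a_{ij}(x',x_n)=\sum_{k=1}^3c_k(-k)^{-s}a_{ij}(x',-kx_n)\qquad\mbox{for }x_n<0.
\]
Here $s$ is the number of indices among $i,j$ equal to $n$, and $\sum_kc_k(-k)^{-s}=1$ for $s=0,1,2$. Both $a$ and $\nabla\cdot a$ are continuous across $x_n=0$, so their regularity is preserved. Using cutoffs, we arrange that $\Re a$ is positive definite everywhere, and that $L=\Delta$ outside a compact subset of an open ball $\Omega\supset\bar X$. Real coefficients stay real. For analytic coefficients, we keep the analytic extension near $\bar X$.

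A \emph{global solution} is a solution of $Lu=0$ in a neighborhood of $\bar X$. Its trace belongs to $C^{2,\alpha}(\dX)$, so it is enough to construct global solutions.

\subsection{Approximation by global solutions}

For independent $\xi,\nu\in\Rm^n$, the quadratic polynomial
\begin{equation}\label{eq:roots}
s\mapsto a(x)(\xi+s\nu)\cdot(\xi+s\nu)
\end{equation}
has no real root. Deforming $a(x)$ linearly to $Id$ shows that it has one root in each of the half planes $\pm\Im s>0$. Since the roots are simple and $a$ is Lipschitz, \cite[Theorem 17.2.1]{H} gives unique continuation: if $h\in H^2_{\rm loc}$ satisfies $|a:\nabla^2h|\leq C(|h|+|\nabla h|)$ in a connected open set and vanishes on a non-empty open subset, then $h=0$.

The same property holds for $H^1_{\rm loc}$ solutions of the transposed equation
\[
L^tv:=\nabla\cdot(a\nabla v-bv)+cv=0.
\]
Indeed, on a small ball about any point, solve $L^tv_0=0$ with boundary value $1$. By rescaling and the Schauder estimates in divergence form, $v_0$ is of class $C^{1,\alpha}$ and close to $1$. The quotient $h=v/v_0$ solves
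\[
\nabla\cdot(v_0a\nabla h)+(a\nabla v_0-bv_0)\cdot\nabla h=0.
\]
As $v_0a$ is Lipschitz, $h\in H^2_{\rm loc}$ and $|a:\nabla^2h|\leq C|\nabla h|$. The cited theorem applies on each such ball, and connectedness concludes.

Let $(k_i)$ be a basis of the finite-dimensional kernel of $L^t$ in $H_0^1(\Omega)$. By unique continuation, for any non-empty open $\omega\subset\Omega$ there are $\psi_i\in C_c^\infty(\omega)$ with $\int k_i\psi_j=\delta_{ij}$. By the Fredholm alternative, the problem
\begin{equation}\label{eq:fred}
Lw=f-\sum_i\Big(\int_\Omega fk_i\Big)\psi_i,\qquad w\in H_0^1(\Omega),
\end{equation}
is solvable for every $f$. Taking $\omega$ away from $\bar X$, we obtain a bounded linear operator
\[
\mathcal G:C^{0,\beta}(\bar\Omega)\to C^{2,\beta}(\bar\Omega),\qquad L\mathcal Gf=f\ \mbox{ near }\bar X.
\]

The next lemma is a form of the Runge approximation of Lax and Malgrange \cite{L,Ma}, with the usual proof by duality. We need it for disconnected sets that meet $\dX$.

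\begin{lemma}[Runge approximation]\label{lem:runge}
Let $S\subset\Rm^n$ be closed and such that $x\notin S$ implies $x+se_2\notin S$ for all $s\geq0$. Let $Lu=0$ near $K=\bar X\cap S$, and let $\eps>0$. Then there is a global solution $w$ with $|Jw-Ju|<\eps$ on $K$. If $L$ and $u$ are real, then $w$ may be taken real.
\end{lemma}

\begin{proof}
Let $Lu=0$ in an open set $O$ with $K\subset O\subset\Omega$. The union of rays $(\bar X\setminus O)+[0,\infty)e_2$ is closed and misses $K$. Choose a compact neighborhood $K'\subset O$ of $K$ that misses it too. Put $\omega=\Omega\setminus(\bar X\cup K')$ and
\[
\mathcal F=\{w\in H_0^1(\Omega):\ Lw\in C_c^\infty(\omega)\}.
\]
The elements of $\mathcal F$ are global solutions. By interior estimates, it suffices to approximate $u$ in $L^2(K')$ by elements of $\mathcal F$.

Let $g\in L^2(K')$, extended by zero, satisfy $\int gw=0$ for all $w\in\mathcal F$. Since $\mathcal F$ contains the kernel of $L$, there is $v\in H_0^1(\Omega)$ with $L^tv=g$. With $\psi_i$ chosen for this $\omega$, we may assume that $\int v\psi_i=0$ for all $i$. For $f\in C_c^\infty(\omega)$, a solution $w$ of \eqref{eq:fred} lies in $\mathcal F$, so that $\int vf=\int vLw=\int gw=0$. Hence $v=0$ on $\omega$.

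Each point of $\bar X\setminus O$ is joined to $\omega$ by a segment in $\Omega\setminus K'$. By unique continuation, $v$ vanishes near $\bar X\setminus O$. Thus $v$ has compact support in $O$, and $\int gu=\int vLu=0$. The Hahn--Banach theorem gives the approximation. In the real case, take real parts.
\end{proof}

Let $\mathcal P$ be the real span of the monomials of degree at most two other than $x_1^2$. For each $x$, the map $q\mapsto Jq(x)$ is an isomorphism from $\mathcal P$ onto $\Rm^N$. These polynomials can be imitated by solutions along a whole hyperplane.

\begin{lemma}\label{lem:plane}
For $q\in\mathcal P$, $t\in\Rm$ and $\eps>0$, there is a global solution $u$, real if $L$ is real, with $|Ju-Jq|<\eps$ on $\bar X\cap\{x_1=t\}$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. For $r$ smooth, let $u^0=q+\frac12(x_1-t)^2r(x')$ and $f=Lu^0$. On $x_1=t$, we have $Ju^0=Jq$ and $f=Lq+a_{11}r$. Since $Lq/a_{11}$ is of class $C^{0,\alpha}$, we can choose $r$ so that $f(t,\cdot)$ is as small as we wish in $C^{0,\beta}$ on any given ball.

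Let $\pi_\delta$ be the nearest-point projection of $\Rm$ onto $[t-\delta,t+\delta]$, and put $f_\delta(x)=f(\pi_\delta x_1,x')$. As $\delta\to0$, the functions $f_\delta$ stay bounded in $C^{0,\alpha}(\bar\Omega)$ and converge uniformly to $f(t,x')$. They therefore converge in $C^{0,\beta}(\bar\Omega)$, and $\mathcal Gf_\delta$ can be made arbitrarily small in $C^2$. The function $u^0-\mathcal Gf_\delta$ is a solution near $\bar X\cap\{x_1=t\}$, and Lemma \ref{lem:runge} applies.
\end{proof}

\subsection{Global reconstructions with one redundant measurement}\label{sec:relay}

We fix a basis of $\mathcal P$ with a transversality property that will be used in section \ref{sec:analytic}. Let $\Pi\subset\Cm^N$ be the coordinate plane corresponding to the derivatives $\partial_1\partial_2$ and $\partial_2^2$. It is spanned by the vectors $Jq(x)$ with $q$ in
\[
\mathcal P_x=\operatorname{span}\{y\mapsto(y_1-x_1)(y_2-x_2),\ y\mapsto(y_2-x_2)^2\}.
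\]
Choose a basis $(\ell_k)_{1\leq k\leq N}$ of the dual of $\mathcal P$, with $\ell_k$ so close to the form $\partial_1\partial_2+k\partial_2^2$ that any two of the $\ell_k$ are independent on $\mathcal P_x$ for all $x\in\bar\Omega$. Let $(q_k)$ be the dual basis, with indices read modulo $N$. By compactness, there is $\eps_0>0$ with the following property.
\begin{quote}
(B) If $x\in\bar\Omega$ and $|z_k-Jq_k(x)|\leq\eps_0$ for $1\leq k\leq N$, then the vectors $z_k$ form a basis of $\Cm^N$, and any $N-2$ of them span a complement of $\Pi$.
\end{quote}
We say that $u$ is \emph{of type $k$} at $x$ when $|Ju(x)-Jq_k(x)|<\eps_0$.

By Lemma \ref{lem:plane}, each $t\in\Rm$ lies in an open interval $U$ such that there are global solutions of each of the $N$ types on $\bar X\cap\{x_1\in U\}$. Since $X$ is bounded, finitely many such intervals cover $\Rm$. A Lebesgue number of this cover provides $h>0$ and global solutions $\fu_l$, $l\in\Zm$, such that
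\begin{equation}\label{eq:pieces}
\fu_l\mbox{ is of type }l\mbox{ on }\bar X\cap\{|x_1-lh|\leq Nh\}.
\end{equation}
They are real if $L$ is real. Only finitely many $l$ play a role.

The Runge approximation can join several $\fu_l$ into one solution, but it gives no control in the gaps between the slabs. With one spare solution, the gaps can be staggered so that all $N$ types are present at every point.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix $1\leq i\leq N+1$. The closed slabs $\{lh\leq x_1\leq(l+N)h\}$ with $l\equiv i$ modulo $N+1$ are pairwise disjoint. Apply Lemma \ref{lem:runge} to the function that equals $\fu_l$ near the part of $\bar X$ in the slab of index $l$. This gives a global solution $u_i$, real if $L$ is real, that is of type $l$ on that part for every $l\equiv i$ modulo $N+1$.

A point $x\in\bar X$ with $kh\leq x_1\leq(k+1)h$ lies in the slabs of indices $l=k-N+1,\ldots,k$. These indices represent all residues modulo $N$. Hence every type occurs at $x$ among $u_1,\ldots,u_{N+1}$, and (B) gives \eqref{eq:rank}. Lemma \ref{lem:suff} and section \ref{sec:var} conclude the proof.
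\end{proof}

\subsection{Global reconstructions for real-valued coefficients}\label{sec:real}

We now work without the spare solution. For $1\leq k\leq N$, use Lemma \ref{lem:runge} to join the $\fu_l$ with $l\equiv k$ modulo $N$ on the disjoint slabs $\{(l+\frac18)h\leq x_1\leq(l+N-\frac18)h\}$. For any admissible $L$, this gives global solutions $\bv=(v_1,\ldots,v_N)$ such that
\begin{equation}\label{eq:v}
v_k\mbox{ is of type }k\mbox{ at }x\in\bar X\quad\mbox{unless}\quad|x_1-lh|<h/8\mbox{ for some }l\equiv k\ (\mathrm{mod}\ N).
\end{equation}
Thus $\det J\bv$ can vanish only in the disjoint \emph{gaps}
\[
G_l=\bar X\cap\{|x_1-lh|\leq h/4\},
\]
and in each gap only one column of $J\bv$ is uncontrolled.

\begin{theorem}\label{thm:real}
If the coefficients are real-valued, then there are $N$ complex-valued global solutions that satisfy \eqref{eq:rank}.
\end{theorem}

\begin{proof}
Take $\bv$ real and fix it. By Lemma \ref{lem:runge}, choose real global solutions $w_k$ such that, on $G_l$, the vector $Jw_k$ is close to $J\fu_l$ if $l\equiv k$ modulo $N$, and close to $0$ otherwise. The functions
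\[
d_0=\det J\bv,\qquad d_1=\sum_{k=1}^N\det(Jv_1,\ldots,Jv_{k-1},Jw_k,Jv_{k+1},\ldots,Jv_N)
\]
are real. On $G_l$, the function $d_1$ is as close as we wish to the determinant obtained from $J\bv$ by replacing its uncontrolled column by $J\fu_l$. That determinant does not vanish, by (B). So we may assume that $d_1\neq0$ on the gaps. Since $d_0\neq0$ elsewhere, we have $|d_0+id_1|\geq c_0>0$ on $\bar X$. For $0<\theta\leq1$, it follows that
\[
|\det J(\bv+i\theta\bw)|=|d_0+i\theta d_1+O(\theta^2)|\geq c_0\theta-C\theta^2,
\]
which is positive for small $\theta$.
\end{proof}

\subsection{Global reconstructions for analytic coefficients}\label{sec:analytic}

For complex-valued coefficients, $\det J\bv$ may have transversal zeros, which no small perturbation removes. We instead modify two of the solutions by a large amount inside each gap. Changing a few components while the others are frozen is in the spirit of the removal of singularities of Gromov and Eliashberg \cite[Section 2.1]{G}.

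\begin{theorem}\label{thm:analytic}
If the coefficients are real-analytic near $\bar X$, then there are $N$ global solutions that satisfy \eqref{eq:rank}.
\end{theorem}

The proof has four steps. We reduce the problem in one gap to a problem for $2\times2$ matrices. We then construct rapidly growing solutions, show how to switch them on without creating zeros of the determinant, and finally sweep the gap.

\paragraph{Reduction to two solutions.}
Consider one gap. After a translation and a renumbering, it is $G=\bar X\cap\{|x_1|\leq h/4\}$, and the uncontrolled solution is $v_1$. Set
\[
\rho=x_2-Mx_1^2,\qquad t_0=-Mh^2/32,\qquad \Gamma_t=\bar X\cap\{\rho=t\},\qquad Y=\bar X\cap\{\rho\geq t_0\}.
\]
We fix $M$ so large that, on $\bar X$,
\begin{equation}\label{eq:parab}
|x_1|\geq h/4\ \Longrightarrow\ \rho<t_0,\qquad\qquad \rho\leq t_0\ \Longrightarrow\ |x_1|>h/8.
\end{equation}
In particular, $Y\subset G$. For $x\in Y$, let $Q(x)$ be the projection of $\Cm^N$ onto $\Pi\simeq\Cm^2$ along the span of $Jv_3(x),\ldots,Jv_N(x)$. By (B), it is well defined and continuous. For a pair $\bu=(u_1,u_2)$ of global solutions, define the $2\times2$ matrix
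\[
F_\bu=Q\,J\bu.
\]
On $Y$, the matrix $J(u_1,u_2,v_3,\ldots,v_N)$ is invertible exactly where $F_\bu$ is. For $t\geq t_0$, consider the property
\begin{quote}
$(H_t)$ \ $F_\bu$ is invertible on $Y\cap\{\rho\leq t\}$, and its restriction to $\Gamma_t$ is null-homotopic as a map into $GL_2(\Cm)$.
\end{quote}
The pair $(v_1,v_2)$ satisfies $(H_{t_0})$. Indeed, on $\Gamma_{t_0}$ each $v_k$ is of type $k$. Move each $Jv_k$ linearly to $Jq_k$, and $Q$ accordingly. By (B), this deforms $F_{(v_1,v_2)}$ through invertible matrices to a map that is defined and invertible on the whole ball $\bar\Omega$.

\paragraph{Growing solutions.}
The vectors $e_1$ and $\nabla\rho=e_2-2Mx_1e_1$ are independent. By the location of the roots of \eqref{eq:roots}, there are unique Lipschitz functions $\mu_\pm$ on $\bar\Omega$ such that
\[
\Re\mu_\pm>0,\qquad a\zeta_\pm\cdot\zeta_\pm=0,\qquad\mbox{where }\zeta_\pm=\pm ie_1+\mu_\pm\nabla\rho.
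\]
For $\zeta\in\Cm^n$, let $z(\zeta)\in\Cm^N$ have components $\zeta^\kappa$ for $|\kappa|=2$ and $0$ for $|\kappa|<2$. The vectors $\zeta_\pm$ lie in $\Cm e_1+\Cm e_2$, their second components $\mu_\pm$ do not vanish, and they are independent because $\mu_++\mu_-\neq0$. Hence $z(\zeta_+)$ and $z(\zeta_-)$ form a basis of $\Pi$. We denote by $Z_0:\bar\Omega\to GL_2(\Cm)$ the matrix with these columns.

The following lemma is the classical analytic WKB construction; compare \cite[Section 9]{S}. We include a proof because it is essential that $\delta$ be independent of $t$ and of the amplitude $g$.

\begin{lemma}\label{lem:wkb}
For every sufficiently small $\delta>0$ and every $t$, there are smooth functions $\phi_\pm$ on $\bar X\cap\{|\rho-t|\leq\delta\}$ with the following properties. Uniformly in $t$ and $\delta$,
\begin{equation}\label{eq:phase}
\phi_\pm=\pm ix_1+\mu_\pm\,(\rho-t)+O(|\rho-t|^2),\qquad\nabla\phi_\pm=\zeta_\pm+O(|\rho-t|).
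\end{equation}
For every entire function $g$ on $\Cm^n$, there are global solutions $w_\pm(\tau,g)$ such that, uniformly on $\bar X\cap\{\rho\leq t+\delta\}$ as $\tau\to\infty$,
\begin{equation}\label{eq:wkb}
Jw_\pm(\tau,g)=
\begin{cases}
e^{\tau\phi_\pm}\big(g^\pm z(\nabla\phi_\pm)+o(1)\big)+o(1),&|\rho-t|\leq\delta,\\
o(1),&\rho\leq t-\delta.
\end{cases}
\end{equation}
Here $g^\pm$ is continuous, independent of $\tau$, and equal to $g$ on $\Gamma_t$. If $g$ is the exponential of a polynomial, then $g^\pm$ is the exponential of a continuous function.
\end{lemma}

\begin{proof}
We drop the sign. Since $\mu$ is a simple root, the Cauchy--Kovalevskaya theorem solves
\[
a\nabla\phi\cdot\nabla\phi=0,\qquad\phi=\pm ix_1\ \mbox{ and }\ \nabla\phi=\zeta\ \mbox{ on }\{\rho=t\}.
\]
The solution is holomorphic in a complex ball about each point of $\{\rho=t\}$ near $\bar X$. By compactness, the radius and the bounds are independent of the point and of $t$. This gives \eqref{eq:phase}.

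We have $e^{-\tau\phi}Le^{\tau\phi}=\tau\mathcal T+L$, where $\mathcal T=2a\nabla\phi\cdot\nabla+(L-c)\phi$. The vector field in $\mathcal T$ is transversal to $\{\rho=t\}$, again because the root is simple. Define $g_k$ by
\[
\mathcal Tg_0=0,\quad\mathcal Tg_{k+1}=-Lg_k,\qquad\mbox{with }g_0=g\mbox{ and }g_{k+1}=0\mbox{ on }\{\rho=t\}.
\]
In holomorphic flow coordinates $y=(y_1,y')$ of uniform size, the hypersurface is $\{y_1=0\}$, and $\mathcal T=e^{-\psi}\partial_{y_1}e^{\psi}$ with $\psi(0,y')=0$. The functions $h_k=e^\psi g_k$ satisfy
\[
h_0=g(0,y'),\qquad h_{k+1}=-\int_0^{y_1}e^\psi L(e^{-\psi}h_k)\,dy_1.
\]
Let $d=r-|y_1|-\max_{j\geq2}|y_j|$, with $r\leq1$ small and fixed. Suppose that $|h_k|\leq A\,d^{-k}$ on $\{d>0\}$. Cauchy's inequality, on discs of radii $d/(k+1)$ and then $d/(k+2)$, bounds the integrand by $CA(k+1)(k+2)d^{-k-2}$. Integration gives $|h_{k+1}|\leq CA(k+2)d^{-k-1}$. By induction, on a smaller neighborhood of uniform size,
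\[
\|g_k\|_{C^3}\leq C_g\,C_1^k\,k!,
\]
where $C_1$ is independent of $g$ and $t$.

By uniqueness in these Cauchy problems, the local functions patch together on $V\cap\{|\rho-t|\leq3\delta\}$, for a fixed neighborhood $V$ of $\bar X$ and small $\delta$. The same is true of $\psi$ and, when $g=e^p$, of $p(0,y')$. Thus $g^\pm:=g_0$ has the stated properties.

Let $c_1=1/(eC_1)$, $m=\lfloor c_1\tau\rfloor$ and $g_{(\tau)}=\sum_{k\leq m}\tau^{-k}g_k$. Then $g_{(\tau)}=g_0+O(\tau^{-1})$ in $C^3$, and
\[
e^{-\tau\phi}L(e^{\tau\phi}g_{(\tau)})=\tau^{-m}Lg_m=O(e^{-c_1\tau})\quad\mbox{in }C^1.
\]
Take $\delta$ so small that, for $|\rho-t|\leq3\delta$, the function $\Re\phi$ is at most $c_1/2$ and has the sign of $\rho-t$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2\delta]$ and to $1$ on $[-\delta,\infty)$. Put
\[
w^0=\tau^{-2}\chi(\rho-t)e^{\tau\phi}g_{(\tau)}.
\]
Then $w^0$ satisfies \eqref{eq:wkb}, and $Lw^0$ is exponentially small in $C^1$ on $V\cap\{\rho<t+3\delta\}$. Let $\chi_1$ be a cutoff supported in that set and equal to $1$ near $K=\bar X\cap\{\rho\leq t+\delta\}$. The function $w^0-\mathcal G(\chi_1Lw^0)$ is an exact solution near $K$ and still satisfies \eqref{eq:wkb}. We approximate it within $\tau^{-1}$ on $K$ by Lemma \ref{lem:runge}.
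\end{proof}

\paragraph{Switching on the growing solutions.}
A single growing wave creates zeros, as $1+e^{i\theta+y}$ does. Two waves with opposite oscillations need not do so when they enter a determinant only through their product. The next lemma applies this observation repeatedly, in order to pass from a given matrix to a diagonal one. For $y,\theta\in\Rm$, set
\[
E(x,y,\theta)=\diag(E_+,E_-),\qquad E_\pm=e^{\pm i\theta+\mu_\pm(x)y}.
\]
Matrix norms are operator norms.

\begin{lemma}\label{lem:switch}
Let $\Gamma\subset\bar X$ be compact, and let $A_0:\Gamma\to GL_2(\Cm)$ be continuous and null-homotopic. Let $0=\nu_0<\nu_1<\cdots$ be integers, and let $\eps>0$. Then there are $R\geq1$ and $2\times2$ matrices $B_1,\ldots,B_R$ of entire functions such that:
\begin{itemize}
\item[(a)] $\sum_l|B_l|<\eps$ on $\Gamma$;
\item[(b)] $B_R$ is diagonal, and its diagonal entries are exponentials of polynomials;
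\item[(c)] $A_0+\sum_{l=1}^RE^{\nu_l}B_l$ is invertible for all $x\in\Gamma$ and $y,\theta\in\Rm$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\langle E\rangle=\diag(\max(1,|E_\pm|))$. We have $\det(Id+EP)=1+e^{(\mu_++\mu_-)y}$, which does not depend on $\theta$. The matrices $\langle E\rangle^{-1}(Id+EP)$ are bounded, and their determinants have modulus
\[
\big|1+e^{-(\mu_++\mu_-)|y|}\big|.
\]
This quantity never vanishes and tends uniformly to $1$ as $|y|\to\infty$, so it is bounded below. Hence there is $\eta>0$ such that
\begin{equation}\label{eq:margin}
Id+EP+\langle E\rangle H\quad\mbox{is invertible whenever }|H|\leq3\eta.
\end{equation}

Sample a homotopy from $A_0$ to $Id$ at finely spaced times. This gives maps $\tilde A_0=A_0,\ldots,\tilde A_R=Id$, where we take $R$ to be a multiple of $4$. Since $P$ is unitary and $P^4=Id$, the maps $A_l=P^l\tilde A_l$ satisfy
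\[
A_R=Id,\qquad|A_lA_{l-1}^{-1}-P|\leq\eta.
\]
For $T>0$, put $m_l=\nu_l-\nu_{l-1}$ and
\[
E_l=E\big(x,m_l(y-lT),m_l\theta\big),\qquad D_0=Id,\qquad D_l=E_1\cdots E_l=E^{\nu_l}K_l,
\]
where $K_l(x)=\diag\big(\exp(-\mu_\pm(x)T\sum_{k\leq l}km_k)\big)$.

Given $y$, choose $l\in\{1,\ldots,R\}$ with $lT$ nearest to $y$. Let $\lambda_0=\min\Re\mu_\pm$. Then $|E_k|\leq e^{-\lambda_0T/2}$ for $k>l$, and $|E_k^{-1}|\leq e^{-\lambda_0T/2}$ for $k<l$. Therefore
\[
D_{l-1}^{-1}\Big(\sum_{k=0}^RD_kA_k\Big)A_{l-1}^{-1}=Id+E_lP+\langle E_l\rangle H,
\]
with
\begin{equation}\label{eq:H}
|H|\leq|A_lA_{l-1}^{-1}-P|+e^{-\lambda_0T/2}\sum_{k=0}^R|A_kA_{l-1}^{-1}|.
\end{equation}
Fix $T$ so large that the right-hand side is at most $2\eta$ for all $l$, and that $\sum_{l\geq1}|K_lA_l|<\eps$.

By the Weierstrass theorem, approximate $K_lA_l$ uniformly on $\Gamma$ by a polynomial matrix $B_l$ for $1\leq l<R$, and approximate $K_R$ by the exponential $B_R$ of a diagonal polynomial matrix. This replaces $A_l$ by $K_l^{-1}B_l$ for $l\geq1$. If the approximation is close enough, then (a) holds and the right-hand side of \eqref{eq:H} stays below $3\eta$. Now (c) follows from \eqref{eq:margin}.
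\end{proof}

\paragraph{Sweeping the gap.}
For $t\geq t_0$, let $Y_t=\bar X\cap\{t\leq\rho\leq t+\delta\}$. On $Y_t$, let $Z$ be the matrix with columns $Qz(\nabla\phi_\pm)$. Since $Q$ is bounded and is the identity on $\Pi$, \eqref{eq:phase} allows us to fix $\delta,\lambda\in(0,1)$, independent of $t$, such that
\begin{equation}\label{eq:delta}
|Z_0^{-1}Z-Id|\leq\tfrac12,\qquad\lambda(\rho-t)\leq\Re\phi_\pm\leq\lambda^{-1}(\rho-t)\qquad\mbox{on }Y_t.
\end{equation}

\begin{lemma}\label{lem:step}
Let $\bu$ satisfy $(H_t)$, and let $\eps>0$. Then there is a pair $\bu'$ that satisfies $(H_{t+\delta})$, with $|J\bu'-J\bu|<\eps$ on $\bar X\cap\{\rho\leq t\}$.
\end{lemma}

\begin{proof}
Fix an integer $\Lambda>\lambda^{-2}$. Apply Lemma \ref{lem:switch} on $\Gamma_t$, with $A_0=Z_0^{-1}F_\bu$, with $\nu_l=\Lambda^l$ for $l\geq1$, and with a small $\eps'$ in (a). Index the rows of $B_l$ by $\pm$, and set
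\[
u_k'=u_k+\sum_{l=1}^R\sum_\pm w_\pm\big(\nu_l\tau,(B_l)_{\pm,k}\big),\qquad k=1,2.
\]
We show that this pair works for large $\tau$.

For $t-\delta\leq\rho\leq t$, the exponentials in \eqref{eq:wkb} are bounded by $1$ and tend to $0$ away from $\Gamma_t$. Hence
\[
\limsup_{\tau\to\infty}\ \sup_{\bar X\cap\{\rho\leq t\}}|J\bu'-J\bu|\leq C\eps',
\]
where $C$ depends only on $Z_0$. For small $\eps'$, this gives the required approximation and keeps $F_{\bu'}$ invertible on $Y\cap\{\rho\leq t\}$.

Suppose that $F_{\bu'}$ is singular at points $x^\tau\in Y_t$ along a sequence $\tau\to\infty$. Passing to a subsequence, we may assume that
\[
x^\tau\to x,\qquad e^{i\tau x_1^\tau}\to e^{i\theta},\qquad\tau(\rho(x^\tau)-t)\to y\in[0,\infty].
\]
If $y<\infty$, then $x\in\Gamma_t$, and \eqref{eq:phase}--\eqref{eq:wkb} give
\[
F_{\bu'}(x^\tau)\to Z_0(x)\Big(A_0(x)+\sum_{l=1}^RE(x,y,\theta)^{\nu_l}B_l(x)\Big).
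\]
The limit is invertible by (c), which is a contradiction.

Now let $y=\infty$. By (b), the terms with $l=R$ contribute only the phase $\phi_+$ to $u'_1$, and only the phase $\phi_-$ to $u'_2$; we take $w_\pm(\tau,0)=0$. Their amplitudes $g_R^\pm$ in \eqref{eq:wkb} are bounded away from zero on $Y_t$. These terms have size at least a constant times $\exp(\nu_R\lambda\tau(\rho-t))$. All other terms are $O\big(\exp(\nu_{R-1}\lambda^{-1}\tau(\rho-t))\big)$. Since $\nu_R\lambda>\nu_{R-1}\lambda^{-1}$, we obtain at $x^\tau$ that
\begin{equation}\label{eq:far}
F_{\bu'}=\big(Z+o(1)\big)\diag\big(g_R^+e^{\nu_R\tau\phi_+},\,g_R^-e^{\nu_R\tau\phi_-}\big).
\end{equation}
This matrix is invertible by \eqref{eq:delta}, again a contradiction.

Finally, \eqref{eq:far} holds uniformly on $\Gamma_{t+\delta}$. There, the first factor is homotopic to $Z_0$ by \eqref{eq:delta}, and $Z_0$ extends to the ball $\bar\Omega$. The diagonal entries of the second factor have continuous logarithms. Both factors are thus null-homotopic, and $(H_{t+\delta})$ holds.
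\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Start from $(v_1,v_2)$ at $t=t_0$, and apply Lemma \ref{lem:step} until $t>\max_{\bar X}\rho$. Since $\delta$ is fixed, this takes finitely many steps. We obtain a pair $\bu$ with $F_\bu$ invertible on $Y$, and with $J\bu$ as close as we wish to $J(v_1,v_2)$ on $\bar X\cap\{\rho\leq t_0\}$. By \eqref{eq:v} and \eqref{eq:parab}, the family $(u_1,u_2,v_3,\ldots,v_N)$ has non-vanishing determinant on all of $G$, and its matrix is arbitrarily close to $J\bv$ outside $G$.

We treat the finitely many gaps in turn. Each modification is taken so small outside its own gap that two open conditions persist: \eqref{eq:v} on the gaps still to be treated, and the non-vanishing of the determinant on the treated gaps and on the closure of $\bar X\setminus\bigcup_lG_l$. After the last gap, \eqref{eq:rank} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
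By Lemmas \ref{lem:suff} and \ref{lem:nec} and section \ref{sec:var}, the subset in question consists of the triples for which some $N$ solutions satisfy \eqref{eq:rank}, and it is open. It contains the real-valued and the analytic triples, by Theorems \ref{thm:real} and \ref{thm:analytic}.

To prove density, convolve the extended coefficients with Gaussians of shrinking width. The resulting coefficients are entire and elliptic, and $(a,b,c,\nabla\cdot a)$ is approximated in $C^{0,\beta}(\bar X)$. By section \ref{sec:var}, they are eventually admissible.
\end{proof}

\subsection{Global reconstructions without redundancy for arbitrary coefficients}

It remains to treat all coefficients with $N$ solutions. Here we allow the determinant to vanish, and we control its reciprocal by averaging.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\bv$ now denote $N+1$ solutions satisfying \eqref{eq:rank}, as given by (i). Let $\bu$ be the solutions for any $N$ boundary conditions. Put $\bu_\Theta=\bu+\bv\Theta$ for $\Theta\in\Cm^{(N+1)\times N}$.

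At each $x\in\bar X$, some $N\times N$ minor of $J\bv(x)$ has modulus at least a fixed positive constant. An affine change of variables in the corresponding $N$ rows of $\Theta$ gives
\[
\int_{|\Theta|\leq1}|\det J\bu_\Theta(x)|^{-p}\,d\Theta\leq C\int_{A\in\Cm^{N\times N},\ |A|\leq C}|\det A|^{-p}\,dA,
\]
with $C$ independent of $x$. Now $|\det A|$ is the product of the distances from each column to the span of the preceding ones. These spans have real codimension at least two. Integrating over the columns from the last to the first shows that the right-hand side is finite for $p<2$.

By Fubini's theorem, for almost every $\Theta$ with $|\Theta|\leq1$, the function $1/\det J\bu_\Theta$ belongs to $L^p(X)$ for all $p<2$. So does $(J\bu_\Theta)^{-1}$, by Cramer's rule. Identity \eqref{eq:diff} then gives the $L^p$ estimate, and hence uniqueness. Since $\Theta$ may be arbitrarily small, the corresponding boundary conditions are dense.
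\end{proof}

\section{Applications to coupled-physics inverse problems}\label{sec:appli}

\subsection{Elastography}

In the scalar model of transient and magnetic resonance elastography used in \cite{BU}, one measures displacements $u_j$ that solve
\[
\nabla\cdot\gamma\nabla u_j+\omega^2\varrho\,u_j=0\quad\mbox{in }X.
\]
The tensor $\gamma$ and the density $\varrho$ are complex-valued in attenuating media. Let $n=3$, let $\omega\neq0$ be known, and let $(\gamma,0,\omega^2\varrho)$ be admissible. By Corollary \ref{cor:gauge}, nine well-chosen displacements determine $(\gamma,\varrho)$ up to a common constant, whatever the anisotropy and the attenuation. Ten always give the estimate \eqref{eq:stab} for the gauge class, and nine do so in the situations of Theorem \ref{thm:main}(ii).

\subsection{Jacobian constraints}

Quantitative photo-acoustic tomography, current density imaging and other methods require solutions whose gradients have full rank. The bound of \cite{AC} for this constraint is $\lfloor2n/\alpha\rfloor$ real solutions. Complex geometrical optics gives $n$ complex solutions for smooth isotropic coefficients. Our construction gives the following.

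\begin{corollary}
For every admissible triple, there are $n+1$ solutions whose gradients have rank $n$ at every point of $\bar X$. If the coefficients are real-valued, these solutions may be taken real, and there are also $n$ complex-valued solutions with $\det(\nabla u_1,\ldots,\nabla u_n)\neq0$ on $\bar X$.
\end{corollary}

\begin{proof}
The proofs of Theorem \ref{thm:main}(i) and Theorem \ref{thm:real} use only Lemmas \ref{lem:runge} and \ref{lem:plane} and the basis assertion in (B). They apply unchanged with $J$, $N$ and $q_k$ replaced by $\nabla$, $n$ and $x_k$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{A} G.~S. Alberti, \emph{Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems}, Inverse Problems, 38 (2022); arXiv:2205.00994.

\bibitem{ABD} G.~S. Alberti, G.~Bal, and M.~Di~Cristo, \emph{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal., 226 (2017), pp.~117--141.

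\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq, \emph{Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging}, Int. Math. Res. Not. (2022); arXiv:1904.02081.

\bibitem{BU} G.~Bal and G.~Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math., 66 (2013), pp.~1629--1652.

\bibitem{CD} Y.~Capdeboscq and T.~Dai, \emph{Positive Jacobian constraints for elliptic boundary value problems with piecewise-regular coefficients arising from multi-wave inverse problems}, arXiv:2301.01574.

\bibitem{CLR} M.~Ceki\'c, Y.-H. Lin, and A.~R\"uland, \emph{The Calder\'on problem for the fractional Schr\"odinger equation with drift}, Calc. Var. Partial Differential Equations, 59 (2020).

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{Embedding of open Riemannian manifolds by harmonic functions}, Ann. Inst. Fourier, 25 (1975), pp.~215--235.

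\bibitem{G} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1994.

\bibitem{L} P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math., 9 (1956), pp.~747--766.

\bibitem{Ma} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier, 6 (1956), pp.~271--355.

\bibitem{M} C.~B. Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{S} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque, 95 (1982).

\end{thebibliography}
}
\end{document}
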